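\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}\newcommand{\OO}{\mathcal O}\newcommand{\fS}{\mathfrak S}
\newcommand{\Ainf}{A_{\mathrm{inf}}}\newcommand{\cD}{\mathcal D}\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}\newcommand{\RG}{R\Gamma_{\Delta}}
\newcommand{\et}{\text{\rm\'et}}\newcommand{\gr}{\operatorname{gr}}
\newtheorem{theointro}{Theorem}\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Explicit prismatic cohomology]{Explicit prismatic cohomology and Galois representations\\ over finite extensions of $\Q_p$}
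\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth closed subscheme of a fixed projective space over the ring of integers of a finite extension $K$ of $\Q_p$. We give a deterministic algorithm for the Breuil--Kisin prismatic cohomology of $X$, with its Frobenius and its Galois action. The output describes the representations of the absolute Galois group of $K$ on $H^i_{\et}(X_{\overline K},\Z/p^r)$. The running time is polynomial in $p$, $[K:\Q_p]$, $r$ and the size of the equations. There is no restriction on $p$, on the ramification, or on torsion in cohomology. For a curve, we obtain the Galois module $J[p^r]$, and the Kummer classes that underlie Coleman integrals, in time polynomial in the degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Background}

Kedlaya's algorithm \cite{Ke} computes Frobenius on the rational $p$-adic cohomology of a hyperelliptic curve. Tuitman \cite{Tu} treated general curves with a suitable plane model. Balakrishnan--Tuitman \cite{BT} deduced an algorithm for Coleman integrals over $\Q_p$, and Cai--Keller \cite{CK} carried it over to all finite extensions $K$ of $\Q_p$. In the language of $p$-adic Hodge theory, these algorithms compute a filtered $\varphi$-module, that is, a Galois representation with coefficients in $\Q_p$.

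Integral information has been computed in several situations. Booher \cite{Bo} computes crystalline cohomology and $p$-divisible groups for curves over finite fields. Caruso--Lubicz \cite{CLu} start from a filtered module, construct some stable lattice, and obtain the semisimplified reduction. Antieau--Krause--Nikolaus \cite{AKN} compute with the prismatic cohomology of the rings $\OO_K/\pi^N$ to determine their $K$-groups. For general varieties, \'etale cohomology with finite coefficients is known to be computable \cite{PTvL,MO}, by procedures that come without polynomial bounds.

\subsection*{Motivation}

Many arithmetic questions concern the lattice $H^i_{\et}(X_{\overline K},\Z_p)$ and its finite quotients.
\begin{itemize}
\item \emph{Descent.} The Coleman integrals of regular differentials from $P$ to $R$ form the Bloch--Kato logarithm of the Kummer class of $R-P$ in $H^1(K,T_pJ)$ \cite[\S3]{BK}. A $p^r$-descent uses the class in $H^1(K,J[p^r])$ itself. In genus $g$, division polynomials describe $J[p^r]$ by an algebra of dimension $p^{2gr}$.
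\item \emph{Ramification and higher degree.} The Breuil--Kisin cohomology of Bhatt--Morrow--Scholze and Bhatt--Scholze (see \cite{BS}) controls \'etale cohomology for every $K$ and in every degree. Its crystalline specialization does not suffice: crystalline and \'etale cohomology can have different torsion \cite[\S2]{BMS}.
\end{itemize}
We know of no earlier algorithm for the Breuil--Kisin cohomology of general varieties. We show that it can be computed in polynomial time.

\subsection*{Main result}

Let $K/\Q_p$ be finite, with ramification index $e$, residue field $k$ and absolute Galois group $G_K$. Put $W=W(k)$, $K_0=W[1/p]$ and $\fS=W[[u]]$, with $\varphi(u)=u^p$. Let $E\in W[u]$ be the minimal polynomial of a uniformizer $\pi$. We embed $\fS$ in $\Ainf$ by $u\mapsto[\pi^\flat]$.

\begin{theointro}[Galois representations]\label{thm:A}
Fix $n$. Let $Y\subset X\subset\PP^n_{\OO_K}$ be closed subschemes, smooth over $\OO_K$, given by at most $\rho$ homogeneous equations of degree at most $D$. We allow $Y=\emptyset$. For $r\ge1$ and $i\ge0$, put
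\[
M=H^i\bigl(\RG(X,Y/\fS)\otimes^L\Z/p^r\bigr).
\]
There is a deterministic algorithm which, given $N\ge1$, computes the following in time polynomial in $p$, $[K:\Q_p]$, $D$, $\rho$, $r$ and $N$:
\begin{enumerate}
\item the $\fS$-module $M/u^NM$, with generators $e_1,\dots,e_t$, and its Frobenius;
\item a matrix $(\theta_{aj}(u,v))$ over $K_0[u,v]/(u,v)^N$ such that, for every $g\in G_K$, the elements $\theta_{aj}(u,g(u))$ lie in $\Ainf/u^N$ and
\[
g(e_j)=\sum_a\theta_{aj}(u,g(u))\,e_a\qquad\text{in }M\otimes_\fS\Ainf/u^N.
\]
\end{enumerate}
If $N\ge(p+1)(e(n+r)+1)$, these data determine the $G_K$-module $H^i_{\et}(X_{\overline K},Y_{\overline K};\Z/p^r)$ by the explicit rule of Proposition~\ref{prop:rule}.
\end{theointro}

The representation may have exponentially many elements and a splitting field of exponential degree, so it is returned in this semilinear form. Section~\ref{sec:app} shows how to extract invariants from it in polynomial time.

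We deduce Theorem~\ref{thm:A} from a statement about more general bases. A \emph{finite prism} is a prism $(\Lambda,(E))$ in which $\Lambda$ is a local ring, finite and free over $\Z_p$. An example is $\fS/u^N$. We write $\lambda$ for the rank of $\Lambda$, and fix $\ell\ge1$ with $p^\ell\in E\Lambda$. A finite prism is given by its multiplication table, the matrix of $\varphi$ and the coordinates of $E$.

\begin{theointro}[Prismatic cohomology]\label{thm:B}
Fix $n$. Let $(\Lambda,(E))$ be a finite prism. Let $Y\subset X\subset\PP^n_{\Lambda/E}$ be closed subschemes, smooth over $\Lambda/E$, given by at most $\rho$ homogeneous equations of degree at most $D$. The $\Lambda$-modules
\[
H^i\bigl(\RG(X,Y/\Lambda)\otimes^L\Z/p^r\bigr)
\]
and their Frobenius maps can be computed deterministically in time polynomial in $p$, $\lambda$, $\ell$, $D$, $\rho$ and $r$. So can the maps induced by a morphism of finite prisms.
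\end{theointro}

\subsection*{Algorithm and limitations}

We never lift $X$ or its Frobenius. Projective space has a global Frobenius lift, and we use the prismatic envelopes of $X$ in the powers of $\PP^n$. We approximate them by coherent subsheaves $F_m$ of $\OO[1/p]$, generated by products of total weight at most $m$ of the elements $\delta^j(a/E)$, where $a$ vanishes on $X$. Their \v Cech complexes form complexes $C_m$.

The inclusion $\OO\subset F_m$ becomes an equality after inverting $p$, so all the information on $X$ in $C_m$ lies in torsion. The main point is Theorem~\ref{thm:conv}: modulo $p^r$, every prismatic class appears in $C_m$ for some $m$ linear in $r$, and every spurious class disappears after linearly many further steps. What remains is linear algebra over $\Z/p^r$.

We borrow several ideas. Computing with truncated envelopes as lattices in their rationalizations comes from \cite{AKN}. Modulo $E$, our filtration gives the conjugate filtration of \cite[Example~7.9]{BS}, for which see also \cite{Mao}; we prove what we need using the kernel of the Witt vector Frobenius, as in \cite[\S3.4]{BL}. Encoding the Galois action by a second variable follows \cite{Li}, and the approximation argument of Section~\ref{sec:prec} is of the kind used in \cite{CLi}.

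The result has limitations. It requires a smooth model. The cost is polynomial in $p$ rather than $\log p$, and the exponent grows rapidly with $n$. The algorithm has not been implemented, and we make no claim that it is practical.

\subsection*{Organization of the paper}

Section~\ref{sec:fil} studies the filtration $F_m$, and Section~\ref{sec:conv} proves the convergence bound. Section~\ref{sec:comp} proves Theorem~\ref{thm:B}. Sections~\ref{sec:gal} and~\ref{sec:prec} prove Theorem~\ref{thm:A}. Section~\ref{sec:app} gives applications.

\subsection*{Notation}

In a $\delta$-ring, $\varphi(z)=z^p+p\delta(z)$. We write $\RG(X,Y/A)$ for the fibre of $\RG(X/A)\to\RG(Y/A)$, and we suppress base changes of $X$ and $Y$ from the notation. For a complex $C$, the notation $C/a$ means the derived quotient. The symbol $\Gamma^m$ denotes the $m$-th divided power of a module. Only polynomially many $p$-adic digits of the input are ever read.

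We use the following results of Bhatt--Scholze \cite{BS}. Here $(A,(E))$ is a bounded prism and $X$ is smooth and proper over $A/E$, of relative dimension at most $n$.
\begin{enumerate}
\item[(P1)] \cite[Proposition~3.13]{BS}. Let $B$ be a completely flat $\delta$-algebra over $A$, and let $J=(E,g_1,\dots,g_c)$, where the $g_a$ form a regular sequence relative to $A$. The prismatic envelope of $(B,J)$ is the completion of the $\delta$-algebra obtained by freely adjoining $y_a$ with $Ey_a=g_a$. It is completely flat over $A$, and commutes with localization.
\item[(P2)] \cite[Theorem~1.8]{BS}. The complex $\RG(X/A)$ is perfect, of amplitude in $[0,2n]$, and commutes with base change of bounded prisms.
\item[(P3)] \cite[Theorem~15.3 and Corollary~15.5]{BS}. The linearized Frobenius $\Phi\colon\varphi^*\RG(X/A)\to\RG(X/A)$ admits a functorial map $\Psi$ in the opposite direction, with both composites equal to $E^n$.
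\item[(P4)] \cite[Theorem~1.8]{BS}. For $A=\Ainf$, the \'etale cohomology of the geometric generic fibre with coefficients in $\Z/p^r$ is functorially the fibre of $\varphi-1$ on $(\RG(X/A)/p^r)[1/E]$.
\end{enumerate}
Taking fibres gives (P2)--(P4) for pairs, with amplitude in $[0,2n+1]$.

\section{A filtration on prismatic envelopes}\label{sec:fil}

In Sections~\ref{sec:fil}--\ref{sec:comp}, we fix a finite prism $(\Lambda,(E))$ with maximal ideal $\fm$. Thus $\delta(E)$ is a unit, and
\begin{equation}\label{eq:pE}
p^\ell\in E\Lambda,\qquad E^\lambda\in p\Lambda .
\end{equation}
The second relation holds because $\Lambda/p$ is local of dimension $\lambda$ over $\F_p$.

\begin{definition}
Let $B$ be a $p$-torsion-free $\delta$-algebra over $\Lambda$, and let $J\subset B$ be an ideal containing $E$. For $m\ge0$, let $F_m=F_m(B,J)$ be the $B$-submodule of the $\delta$-ring $B[1/p]$ generated by the products
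\[
\prod_t\delta^{j_t}(a_t/E),\qquad a_t\in J,\qquad\sum_tp^{j_t}\le m .
\]
\end{definition}

\begin{lemma}\label{lem:gen}
We have $F_mF_{m'}\subset F_{m+m'}$, $\delta(F_m)\subset F_{pm}$ and $\varphi(F_m)\subset F_{pm}$. In the definition, it suffices to take the $a_t$ from any generating set of $J$.
\end{lemma}

\begin{proof}
Let $F'_m$ be the multiplicative filtration defined by a generating set. The identities
\[
\delta(zz')=z^p\delta(z')+z'^p\delta(z)+p\delta(z)\delta(z'),\qquad
\delta(z+z')=\delta(z)+\delta(z')-\sum_{0<j<p}\tfrac1p\tbinom pjz^jz'^{p-j}
\]
give $\delta(F'_m)\subset F'_{pm}$. Since $J/E\subset F'_1$, it follows that $F'_m=F_m$.
\end{proof}

In particular, $F_m$ is unchanged when $E$ is multiplied by a unit. It is functorial in $(\Lambda,B,J)$.

Assume now that $B$ is smooth over $\Lambda$ and that $R=B/J$ is smooth over $\Lambda/E$. Let $\cN=J/(E,J^2)$ be the conormal module, and let $\cD$ be the prismatic envelope of $(B,J)$. It has no $E$-torsion, hence no $p$-torsion by \eqref{eq:pE}. The $\delta$-map $B[1/p]\to\cD[1/p]$ therefore restricts to $F_m\to\cD$. Let $\overline F_m$ be the image of $F_m$ in the $R$-algebra $\cD/E$.

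\begin{proposition}\label{prop:local}
The following statements hold.
\begin{enumerate}
\item The union of the $\overline F_m$ is $\cD/E$.
\item The kernel of $F_m\to\cD/E$ is $JF_m$, which is contained in $EF_{m+1}$.
\item There are isomorphisms $\overline F_m/\overline F_{m-1}\cong\Gamma^m_R(\cN)$, functorial in $(B,J)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may localize at a prime of $B$, since the isomorphism in (3) will be canonical. At a prime not containing $J$ there is nothing to prove. At a prime containing $J$, the local ring is again a $\delta$-ring, and $J=(E,g_1,\dots,g_c)$ as in (P1).

The free $\delta$-algebra on $y_1,\dots,y_c$ is the polynomial ring in $y_{a,j}=\delta^j(y_a)$. Give $y_{a,j}$ the weight $p^j$. Then
\[
h_{a,j}=\delta^j(Ey_a)\in\Lambda[y_{a,0},\dots,y_{a,j}]
\]
is homogeneous of weight $p^j$. By (P1),
\begin{equation}\label{eq:pres}
\cD/E=B[y_{a,j}]\big/\bigl(E,\ h_{a,j}-\delta^j(g_a)\bigr),
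\end{equation}
and this ring is flat over $\Lambda/E$. This proves (1). Call a monomial in the $y_{a,j}$ \emph{standard} if all its exponents are less than $p$.

\emph{Step 1: the leading terms.} Fix $a$ and omit it from the notation. The $y_j$ are Joyal's coordinates on the Witt scheme, and the $h_j$ are the coordinates of $w(E)\cdot y$, where $w\colon\Lambda\to W(\Lambda)$ is the $\delta$-structure. In $W(\Lambda/E)$ we have $w(E)=V(\eta)$, and $\eta$ is a unit because its zeroth component is $\delta(E)$. Since $V(\eta)y=V(\eta F(y))$, the kernel of multiplication by $w(E)$ is the kernel of the Witt vector Frobenius $F$. Hence
\begin{equation}\label{eq:ideal}
(h_j)_{j\ge0}=(y_j^p+py_{j+1})_{j\ge0}\qquad\text{in }(\Lambda/E)[y_0,y_1,\dots].
\end{equation}
The quotient by this ideal is the divided power algebra on $y_0$. Under this identification $y_j=c_j\gamma_{p^j}(y_0)$, where $c_j\in\Z_{(p)}^\times$ is the universal constant obtained by iterating $z\mapsto-z^p/p$. The standard monomials form a basis of it.

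\emph{Step 2: generators.} Each graded piece of $\Lambda[y_{a,j}]/(h_{a,j})$ is a finite $\Lambda$-module. By Step~1 and Nakayama's lemma, it is spanned by standard monomials. So a monomial of weight $m$ is a $\Lambda$-combination of standard monomials of weight $m$ and of products of some $h_{a,j}$ with a monomial of weight $m-p^j$. Substitute $y_a=g_a/E$. Then $h_{a,j}$ becomes $\delta^j(g_a)\in B$. By induction on $m$ and Lemma~\ref{lem:gen}, the $B$-module $F_m$ is generated by the standard monomials of weight at most $m$.

\emph{Step 3: independence.} Modulo $\fm$, the ideal \eqref{eq:ideal} is $(y_j^p)_{j\ge0}$. Comparing weights, we see that for $j\ge1$ the reduction of $h_j$ is a nonzero constant times $y_{j-1}^p$, plus an element of $(y_0^p,\dots,y_{j-2}^p)$ of weight $p^j$. Up to a unit it is therefore monic of degree $p$ in $y_{j-1}$, with coefficients involving only $y_0,\dots,y_{j-2}$. The relations in \eqref{eq:pres} with $j=0$ say that $g_a=0$. Thus $\cD/\fm\cD$ is free over $R/\fm R$ on the standard monomials. The ideal $\fm$ is nilpotent in $\Lambda/E$, and $\cD/E$ is flat over $\Lambda/E$. Hence $\cD/E$ is free over $R$ on the standard monomials.

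Together with Step~2, this shows that the kernel in (2) is $JF_m$. Moreover $JF_m=E\cdot(J/E)F_m\subset EF_{m+1}$.

\emph{Step 4: the graded ring.} The relations $h_{a,j}=0$ hold in $\gr\overline F$. Steps~1--3 therefore give an isomorphism $\Gamma_R(\cN)\cong\gr\overline F$, defined using the basis $g_a$ of $\cN$. We claim that, for every $g\in J$, it sends $c_j\gamma_{p^j}(g)$ to the class of $\delta^j(g/E)$ in weight $p^j$. This property characterizes the isomorphism and proves its functoriality.

Write $g/E=b_0+\sum b_ay_a$ with $b_a\in B$. The classes in question are the Joyal coordinates of the Witt vector $\sum_{a\geq1}w(b_a)\,y_a$ over $\gr\overline F$, as $b_0$ contributes only terms of lower weight. Each Witt vector $y_a$ is killed by $F$, hence by multiplication with the image of $V$. So this vector equals $\sum[b_a]y_a$. We may now check the claim in the torsion-free ring $\Z_{(p)}[b_a]\langle y_{a,0}\rangle$. There, a Witt vector killed by $F$ with zeroth component $z$ has Joyal coordinates $c_j\gamma_{p^j}(z)$.
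\end{proof}

\section{Effective convergence bounds}\label{sec:conv}

\subsection{A global complex}

Let $X\subset\PP^n_{\Lambda/E}$ be smooth. Lift its equations to homogeneous polynomials $f_1,\dots,f_\rho$ over $\Lambda$. For $s\ge0$, let
\[
S_s=\Lambda[x^{(0)},\dots,x^{(s)}],\qquad x^{(t)}=(x^{(t)}_0,\dots,x^{(t)}_n),
\]
with its $\Z^{s+1}$-grading and with $\delta(x^{(t)}_a)=0$. Let $I_s\subset S_s$ be the ideal generated by
\begin{equation}\label{eq:gens}
E,\qquad f_j(x^{(t)}),\qquad x^{(t)}_ax^{(t')}_b-x^{(t)}_bx^{(t')}_a .
\end{equation}
It defines $X$, embedded diagonally in $(\PP^n_\Lambda)^{s+1}$.

A \emph{chart} is a tuple $\tau=(\sigma_0,\dots,\sigma_s)$ of nonempty subsets of $\{0,\dots,n\}$. Put $x_\tau=\prod_t\prod_{a\in\sigma_t}x^{(t)}_a$. Let $B_\tau$ and $J_\tau$ be the degree-zero parts of $S_s[1/x_\tau]$ and $I_s[1/x_\tau]$, and let $\cD_\tau$ be the prismatic envelope of $(B_\tau,J_\tau)$.

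Given modules $G_\tau$ depending functorially on $(B_\tau,J_\tau)$, we form a complex $\check C(G)$ by placing $G_\tau$ in degree $s+\sum_t(|\sigma_t|-1)$. For fixed $s$ we use the alternating \v Cech differential in each of the $s+1$ positions. From $s$ to $s+1$ we use the alternating sum of the pullbacks along the projections, which insert a singleton into $\tau$. Put
\[
C=\check C(\cD),\qquad C_m=\check C(F_m),\qquad\overline C_m=\check C(\overline F_m).
\]
The terms of $C$ and $C_m$ have no $p$-torsion and no $E$-torsion.

\begin{lemma}\label{lem:CA}
There is a functorial $\varphi$-equivariant quasi-isomorphism $\RG(X/\Lambda)\simeq C$.
\end{lemma}

\begin{proof}
This is the usual \v Cech--Alexander argument. Let $\mathcal P$ be the sheaf on the prismatic site of $X/\Lambda$ which sends $T$ to the set of $\delta$-maps $\operatorname{Spf}T\to\PP^n_\Lambda$ extending $\operatorname{Spec}(T/E)\to X$. It is covered by the subsheaves lying over the standard opens of $\PP^n$. The part of $\mathcal P^{s+1}$ lying over the chart $\tau$ is represented by $\cD_\tau$.

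The sheaf $\mathcal P$ covers the final object. Indeed, suppose that $T$ lies over one standard open, and lift the images of its coordinates $z_a$ to elements $t_a\in T$. The envelope of $(E,z_a-t_a)$ in $T[z_1,\dots,z_n]$ is a completely faithfully flat cover of $T$ \cite[Proposition~3.13 and Example~7.9]{BS}, and it carries a section of $\mathcal P$.

Thus $\RG(X/\Lambda)$ is the totalization of $R\Gamma(\mathcal P^{s+1},\OO)$. The structure sheaf has no higher cohomology on representable objects \cite[Corollary~3.12]{BS}, so each term is computed by the product \v Cech complex.
\end{proof}

\begin{lemma}\label{lem:HT}
For $m\ge n$, the inclusion $\overline C_m\to C/E$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $\cN_s$ be the conormal bundle of $X$ in $(\PP^n_{\Lambda/E})^{s+1}$. By Proposition~\ref{prop:local}(3), the complex $\overline C_m/\overline C_{m-1}$ computes the hypercohomology on $X$ of the cosimplicial sheaf $\Gamma^m(\cN_\bullet)$. By Proposition~\ref{prop:local}(1), it suffices to show that this sheaf is acyclic for $m>n$.

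We have $\cN_s=\ker\bigl((\Omega_{\PP^n}|_X)^{\oplus(s+1)}\to\Omega_X\bigr)$. On an affine open $\operatorname{Spec}R$ of $X$, choose a splitting $\Omega_{\PP^n}|_X=\cN_0\oplus\Omega_X$, and let $T$ be the dual of $\Omega_X$. The simplicial module dual to $\cN_\bullet$ is the sum of the contractible module $(\cN_0^\vee)^{\oplus(\bullet+1)}$ and the bar construction $T^{\oplus(\bullet+1)}/T$. So the dual of $\Gamma^m(\cN_\bullet)$ is homotopy equivalent to the weight $m$ part of the bar complex of $\operatorname{Sym}T$. Its homology is the weight $m$ part of $\operatorname{Tor}^{\operatorname{Sym}T}(R,R)$, namely $\bigwedge^mT$. This vanishes for $m>n$. An acyclic nonnegative chain complex of projective modules is contractible, so its dual is acyclic too.
\end{proof}

For a pair $(X,Y)$, we include the equations of $X$ among those of $Y$. From now on, $C$, $C_m$ and $\overline C_m$ denote the shifted cones of the maps from the complexes of $X$ to those of $Y$. Both lemmas remain true.

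\subsection{The bound}

\begin{theorem}\label{thm:conv}
Let $r\ge1$ and $m\ge n+1+2r\lambda$. For every $i$, the map
\[
H^i(C_m/p^r)\longrightarrow H^i(C/p^r)
\]
is surjective, and its kernel maps to zero in $H^i(C_{m+2r\lambda}/p^r)$.
\end{theorem}

\begin{proof}
Let $Q_m$ be the cone of $C_m\to C$. Say that a complex $L$ of $\Lambda$-modules \emph{has delay $a$} if
\[
Q_m\otimes^L_\Lambda L\longrightarrow Q_{m+a}\otimes^L_\Lambda L
\]
is zero on cohomology for all $m\ge n+1$. If the outer terms of a distinguished triangle have delays $a$ and $a'$, the long exact sequence shows that the middle term has delay $a+a'$.

We first show that $\Lambda/E$ has delay $1$. By Proposition~\ref{prop:local}(2), the transition maps factor as
\[
C_m/E\longrightarrow\overline C_m\longrightarrow C_{m+1}/E,
\]
compatibly with the maps to $C/E$. Let $m\ge n+1$. Lemma~\ref{lem:HT} for $m-1$ shows that $H^*(C_m/E)\to H^*(C/E)$ is surjective, so its kernel is $H^{*-1}(Q_m/E)$. Lemma~\ref{lem:HT} for $m$ shows that this kernel maps to zero in $H^*(\overline C_m)$, and hence in $H^*(C_{m+1}/E)$. This proves the claim.

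It follows that $\Lambda/E^a$ has delay $a$, and that the Koszul complex on $(E^a,p^r)$ has delay $2a$. Take $a=r\lambda$. By \eqref{eq:pE}, $p^r$ divides $E^a$, so this Koszul complex has $\Lambda/p^r$ as a direct summand in the derived category. Hence $\Lambda/p^r$ has delay $2r\lambda$.

For $m\ge n+1+2r\lambda$, the map $H^i(C/p^r)\to H^i(Q_m/p^r)$ factors through $H^i(Q_{n+1}/p^r)$, and is therefore zero. This gives surjectivity. The kernel in the statement is the image of $H^{i-1}(Q_m/p^r)$, which dies after $2r\lambda$ steps.
\end{proof}

\section{Computing prismatic cohomology}\label{sec:comp}

By (P2) we need only $i\le2n+1$, and hence only $s\le2n+2$. The number $\kappa=(s+1)(n+1)$ of variables is then bounded in terms of $n$. We may assume $D\ge2$.

\subsection{Bounding the poles}

Put $L^s_m=F_m(S_s,I_s)$. The operation $\delta$ multiplies the degree of a homogeneous element by $p$. By Lemma~\ref{lem:gen}, $L^s_m$ is therefore a graded module, generated in total degree at most $mD$. For a monomial $x^\alpha$ we have $\delta(z/x^\alpha)=\delta(z)/x^{p\alpha}$, so $F_m(B_\tau,J_\tau)$ is the degree-zero part of $L^s_m[1/x_\tau]$.

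Let $C_{m,\nu}\subset C_m$ be the subcomplex whose $\tau$-component is
\[
x_\tau^{-\nu}\cdot(L^s_m)_{(\nu|\sigma_0|,\dots,\nu|\sigma_s|)} .
\]
Its terms are finite free $\Z_p$-modules, and $\varphi(C_{m,\nu})\subset C_{pm,p\nu}$.

We use a theorem of Aschenbrenner \cite[\S4]{As}: over a polynomial ring in $\kappa$ variables over a discrete valuation ring, the kernel of a matrix with $a$ rows and entries of degree at most $b\geq1$ is generated by vectors of degree at most $(2ab)^{c(\kappa)}$. Here $c(\kappa)$ is explicit and depends only on $\kappa$.

\begin{lemma}\label{lem:poles}
There is a computable constant $c'(n)$ with the following property. If $m\geq1$ and $\nu\ge(2\lambda mD)^{c'(n)}$, then $H^i(C_{m,\nu}/p^r)\to H^i(C_m/p^r)$ is bijective for all $r$ and all $i\le2n+1$.
\end{lemma}

\begin{proof}
After multiplication by a power of $p$, the module $L^s_m$ is a graded submodule of a free module of rank $\lambda$ over $\Z_p[x]=\Z_p[x^{(0)},\dots,x^{(s)}]$. A submodule of $\Z_p[x]^a$ generated by vectors of degree at most $b$ has at most $a(b+1)^\kappa$ generators of such degree, since $\Z_p$ is principal. We apply Aschenbrenner's theorem $\kappa+1$ times, each time passing to homogeneous components. The last kernel is graded and projective, hence free. We obtain a finite graded free resolution of $L^s_m$ by sums of modules $\Z_p[x](-a_0,\dots,-a_s)$, with $0\le a_t\le(2\lambda mD)^{c'(n)}$.

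For fixed $s$, the \v Cech complex and its truncation at $\nu$ are exact functors of the graded module. For $\Z_p[x](-a_0,\dots,-a_s)$ both are tensor products over $t$, so consider a single factor. Its \v Cech complex is a direct sum indexed by the Laurent monomials $x^\alpha$ of degree $-a_t$. The truncation consists of the summands in which all exponents are at least $-\nu$. A summand has cohomology only if the exponents are all nonnegative or all negative, and in both cases they are at least $-a_t$.

The inclusion is therefore a quasi-isomorphism for each $s\le2n+2$. This persists modulo $p^r$, as the terms are torsion-free. Taking total complexes and cones gives the lemma.
\end{proof}

\subsection{The algorithm}

\begin{algorithm}[Prismatic cohomology over a finite prism]\label{alg:prism}\

\textbf{Input}: A finite prism, equations for $Y\subset X$, and integers $i\leq2n+1$ and $r\geq1$.

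\textbf{Output}: The $\Lambda$-module $H^i(\RG(X,Y/\Lambda)/p^r)$ with its Frobenius.
\begin{enumerate}
\item Put $m_1=n+1+2r\lambda$, $m_2=pm_1+2r\lambda$ and $\nu=(2\lambda m_2D)^{c'(n)}$.
\item For $s\le2n+2$ and $m\le m_2$, compute $\Z_p$-bases of the graded pieces of $L^s_m$ whose degrees have all entries at most $(n+1)p\nu$. Use $L^s_0=S_s$ and
\[
L^s_m=L^s_{m-1}+\sum_g\sum_{p^j\le m}\delta^j(g/E)\,L^s_{m-p^j},
\]
where $g$ runs through \eqref{eq:gens}. Do the same for $Y$.
\item Compute the image $H$ of $H^i(C_{m_1,\nu}/p^r)\to H^i(C_{m_2,p\nu}/p^r)$, with the action of $\Lambda$.
\item Represent each generator of $H$ by a cocycle in $C_{m_1,\nu}/p^r$. Apply $\varphi$, and express the resulting class in $H^i(C_{m_2,p\nu}/p^r)$ in the generators of $H$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{Correctness.} By Lemma~\ref{lem:poles}, we may ignore the truncation of the poles. By Theorem~\ref{thm:conv}, the images of $H^i(C_{m_1}/p^r)$ and of $H^i(C_{pm_1}/p^r)$ in $H^i(C_{m_2}/p^r)$ both map isomorphically to $H^i(C/p^r)$. The first is contained in the second, so they are equal. Thus step (4) can be carried out, and the output is correct by Lemma~\ref{lem:CA}.

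A morphism of finite prisms induces maps on all the complexes $C_{m,\nu}$. Running the algorithm with common values of $m_1,m_2,\nu$ computes its effect on cohomology.

\emph{Precision.} Define $d_0=\ell$ and $d_{j+1}=pd_j+1$. Then $\delta^j(g/E)\in p^{-d_j}S_s$, and $d_j+1\le(\ell+1)p^j$. With $c=(\ell+1)m_2$, we get
\[
S_s\subset L^s_m\subset p^{-c}S_s\qquad(m\le m_2).
\]
Each graded piece thus has an exact Hermite basis, whose entries are rational numbers with $O(c\log p)$ bits. Inverting $E$ loses at most $2\ell$ digits. Passing from $\delta^j(g/E)$ to $\delta^{j+1}(g/E)$ loses at most $d_{j+1}-d_j$ digits. Multiplying by a basis vector loses at most $c$ digits. The differentials, the action of $\Lambda$ and $\varphi$ all preserve the rings $S_s$, so writing them in the Hermite bases loses at most $c$ digits. Hence $r+O(c)$ digits of the input suffice.

\emph{Running time.} The number of variables is bounded, and $m_2$ and $\nu$ are polynomial in the parameters. So there are polynomially many graded pieces, each of polynomial rank. In step (2), each lattice is obtained from polynomially many generators by a Hermite reduction modulo $p^c$. Steps (3) and (4) are linear algebra over $\Z/p^r$.
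\end{proof}

\section{Computing the Galois action}\label{sec:gal}

We return to the situation of Theorem~\ref{thm:A}. For a bounded prism $A$ over $\fS$, write $H^i(A)=H^i(\RG(X,Y/A)/p^r)$, so that $M=H^i(\fS)$. Put
\[
h=e(n+r).
\]
Since $u^e\equiv E\pmod p$, the element $E^n$ divides $u^h$ in $\fS/p^r$. The map $\varphi\colon\fS\to\fS$ is finite free. So (P3) gives maps $\Phi\colon\varphi^*M\to M$ and $\Psi\colon M\to\varphi^*M$ with both composites equal to $E^n$.

\begin{lemma}\label{lem:tors}
Let $L$ be a finite $\fS/p^r$-module with such maps $\Phi$ and $\Psi$. Then $u^h$ kills the $u$-power torsion of $L$.
\end{lemma}

\begin{proof}
Let $L_0$ be this torsion, and let $\alpha$ be minimal with $u^\alpha L_0=0$. Multiplication by $E^n$ on $\varphi^*L_0$ factors through $L_0$, so $u^{\alpha+h}$ kills $\varphi^*L_0$. Using the basis $1,u,\dots,u^{p-1}$ of $\fS$ over $\varphi(\fS)$, we see that the least power of $u$ killing $\varphi^*L_0$ is $u^{p\alpha}$. Thus $p\alpha\le\alpha+h$.
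\end{proof}

The ring $\Lambda_N=\fS/u^N$ is a finite prism, with $\ell=N$. By (P2), there is an exact sequence
\[
0\to M/u^N\to H^i(\Lambda_N)\to H^{i+1}(\fS)[u^N]\to0 .
\]
The transition from $N+h$ to $N$ acts on the last term by $u^h$, which is zero by Lemma~\ref{lem:tors}. Therefore
\begin{equation}\label{eq:image}
M/u^N=\operatorname{Im}\bigl(H^i(\Lambda_{N+h})\to H^i(\Lambda_N)\bigr).
\end{equation}

The group $G_K$ does not preserve $\fS\subset\Ainf$. We have $g(u)=[\varepsilon_g]u$, where $\varepsilon_g$ is a compatible system of $p$-power roots of unity beginning with $1$. We capture all $g$ at once by a second finite prism.

Give $K_0[u,v]/(u,v)^N$ the Frobenius $u\mapsto u^p$, $v\mapsto v^p$, and put $z=(v-u)/E(u)$. Then $\delta^j(z)\in(u,v)^{p^j}$. Hence
\[
\Lambda'_N=W[u,v,\delta^j(z):p^j<N]\subset K_0[u,v]/(u,v)^N
\]
is a $\delta$-subring generated over $W$ by finitely many nilpotent elements. With the ideal $(E(u))$, it is a finite prism of rank $N(N+1)/2$ over $W$, again with $\ell=N$. It is spanned over $W[u,v]$ by the monomials in the $\delta^j(z)$ of weight less than $N$. So it can be computed in polynomial time as in step (2) of Algorithm~\ref{alg:prism}.

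Let $\alpha_1,\alpha_2\colon\Lambda_N\to\Lambda'_N$ be the $W$-algebra maps sending $u$ to $u$ and to $v$. The quotient $E(v)/E(u)$ lies in $1+z\Lambda'_N$, so both are morphisms of prisms. They agree modulo $E$. They therefore define the same base change of $(X,Y)$, and give two maps $H^i(\Lambda_N)\to H^i(\Lambda'_N)$.

\begin{proposition}\label{prop:action}
Let $e_1,\dots,e_t$ generate $M/u^N$. There are $\theta_{aj}\in\Lambda'_N$ with
\begin{equation}\label{eq:theta}
\alpha_2(e_j)=\sum_a\theta_{aj}\,\alpha_1(e_a)\qquad\text{in }H^i(\Lambda'_N).
\end{equation}
Every solution of \eqref{eq:theta} has property (2) of Theorem~\ref{thm:A}.
\end{proposition}

\begin{proof}
Let $\fS'$ be the prismatic envelope of $(E,v-u)$ in $\fS[v]$. It maps to $\Lambda'_N$, and $\alpha_1,\alpha_2$ lift to morphisms $\fS\to\fS'$. By (P1), $\fS'$ is completely flat over the Noetherian ring $\fS$ through $\alpha_1$. It is therefore flat \cite[Lemma~5.15]{Bh}, and (P2) gives $H^i(\fS')=M\otimes_{\fS,\alpha_1}\fS'$. Lifts of the $e_a$ generate $M$. So \eqref{eq:theta} is solvable over $\fS'$, and hence over $\Lambda'_N$.

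The ring $\Ainf/u^N$ has no $p$-torsion, and with the ideal $(E)$ it is a bounded prism. For $g\in G_K$, the substitution $v\mapsto g(u)$ defines a $\varphi$-equivariant map from $K_0[u,v]/(u,v)^N$ to $(\Ainf/u^N)[1/p]$. It sends $z$ to $u([\varepsilon_g]-1)/E$, which is integral because $E$ generates the kernel of $\Ainf\to\OO_{\mathbb C_p}$. So it restricts to a morphism of prisms $\iota_g\colon\Lambda'_N\to\Ainf/u^N$.

The composite $\iota_g\alpha_1$ is the canonical map, and $\iota_g\alpha_2$ is the canonical map followed by $g$. Applying $\iota_g$ to \eqref{eq:theta} gives the required formula in $H^i(\Ainf/u^N)$. Finally, $\Ainf$ is flat over $\fS$ \cite[Lemma~4.30]{BMS}. Hence $H^i(\Ainf)=M\otimes_\fS\Ainf$, and $M\otimes_\fS\Ainf/u^N$ injects into $H^i(\Ainf/u^N)$.
\end{proof}

\begin{algorithm}[Frobenius and Galois action]\label{alg:galois}\

\textbf{Input}: The field $K$, equations for $Y\subset X$, and integers $i,r,N$.

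\textbf{Output}: The data (1) and (2) of Theorem~\ref{thm:A}.
\begin{enumerate}
\item Apply Theorem~\ref{thm:B} to $\Lambda_{N+h}$, $\Lambda_N$ and $\Lambda'_N$, and to the morphisms $\Lambda_{N+h}\to\Lambda_N$, $\alpha_1$ and $\alpha_2$.
\item Compute $M/u^N$ and its Frobenius by \eqref{eq:image}.
\item Solve the linear system \eqref{eq:theta}.
\end{enumerate}
\end{algorithm}

This takes polynomial time, and proves all of Theorem~\ref{thm:A} except its last sentence.

\section{Precision bounds}\label{sec:prec}

Let $\widetilde M$ be the quotient of $M\otimes_\fS\Ainf$ by its $u$-power torsion. It is finitely presented and has no $u$-torsion, so it is $u$-adically complete. Put $b=h+1$.

\begin{proposition}\label{prop:rule}
The group $T=H^i_{\et}(X_{\overline K},Y_{\overline K};\Z/p^r)$ is isomorphic to the image of
\[
\bigl\{y\in\widetilde M/u^{pb+1}\ :\ \varphi(y)=u^{(p-1)b}y\bigr\}\longrightarrow\widetilde M/u^{b+1}.
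\]
Under this isomorphism, $g\in G_K$ acts by $y\mapsto[\varepsilon_g]^{-b}g(y)$.
\end{proposition}

\begin{proof}
The cohomology groups of $(\RG(X,Y/\Ainf)/p^r)[1/u]$ are finite modules over $W_r(\mathbb C_p^\flat)$. On these $\varphi-1$ is surjective, because $\mathbb C_p^\flat$ is algebraically closed. So (P4) gives $T=\widetilde M[1/u]^{\varphi=1}$, compatibly with $G_K$.

We bound the poles of $x\in T$. Suppose that $u^\beta x\in\widetilde M$, with $\beta\in\Z[1/p]$. Then $E^n(1\otimes x)=\Psi(x)$, so $u^{\beta+h}(1\otimes x)\in\varphi^*\widetilde M$. Since $\varphi$ is bijective on $\Ainf$, this means that $u^{(\beta+h)/p}x\in\widetilde M$. The iterates of $\beta\mapsto(\beta+h)/p$ tend to $h/(p-1)<b$. Hence $u^bx\in\widetilde M$.

Put $\vartheta=u^{-(p-1)b}\varphi$. The map $x\mapsto u^bx$ identifies $T$ with the fixed points of $\vartheta$ in $\widetilde M$, and transforms the action of $g$ as stated. For $j\ge b+1$ we have $\vartheta(u^j\widetilde M)\subset u^{j+1}\widetilde M$, so $1-\vartheta$ is bijective on $u^{b+1}\widetilde M$. Therefore fixed points are determined by their classes modulo $u^{b+1}$. Moreover, $y\in\widetilde M$ is congruent to a fixed point exactly when $\vartheta(y)-y\in u^{b+1}\widetilde M$. This is the congruence in the statement.
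\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:tors} and flatness, $u^h$ kills the $u$-power torsion of $M\otimes_\fS\Ainf$. Hence $\widetilde M/u^{N-h}$ is the quotient of $M\otimes_\fS\Ainf/u^N$ by the kernel of $u^h$. The output of Algorithm~\ref{alg:galois} thus determines $\widetilde M/u^{pb+1}$, with its actions of $\varphi$ and $G_K$, as soon as $N\ge pb+1+h=(p+1)(h+1)$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Invariants of the representation}

Let $G_\infty\subset G_K$ be the subgroup fixing $\pi^\flat$. By Fontaine's theory \cite{Fo}, $T|_{G_\infty}$ corresponds to the \'etale $\varphi$-module $M[1/u]$, under an exact equivalence that preserves lengths.

\begin{corollary}
For fixed $n$, the following can be done in deterministic polynomial time.
\begin{enumerate}
\item Compute the invariant factors of $T$.
\item For $r=1$ and two such representations $T,T'$, compute $\operatorname{Hom}_{G_\infty}(T,T')$ and decide whether $T\cong T'$ as $G_\infty$-modules.
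\end{enumerate}
\end{corollary}

\begin{proof}
(1) Lemma~\ref{lem:tors} applies to $L=M/p^jM$, so $u^hL$ has no $u$-torsion. The length of $T/p^jT$ is that of $L[1/u]$, which equals the length of $u^hL/u^{h+1}L$. This can be read off from $M/u^{h+1}$.

(2) Modulo torsion, the two modules are free over $k[[u]]$. Let $A$ and $A'$ be their Frobenius matrices. Then $u^hA^{-1}$ and $u^hA'^{-1}$ are integral. Homomorphisms correspond to matrices $Z$ over $k((u))$ with $Z=A'\varphi(Z)A^{-1}$. This equation gives $p\,v_u(Z)\ge v_u(Z)-h$, so $v_u(Z)\ge-h$. Its right side is a contraction on matrices divisible by $u^{h+1}$. Solutions therefore correspond bijectively to solutions modulo $u^{h+1}$ with $v_u(Z)\geq-h$, and can be computed to higher precision by iteration. This is an $\F_p$-linear system of polynomial size.

In the same way we compute the algebra $\operatorname{End}_{G_\infty}(T\oplus T')$ and its modules $\operatorname{Hom}_{G_\infty}(T\oplus T',T)$ and $\operatorname{Hom}_{G_\infty}(T\oplus T',T')$. These modules are isomorphic exactly when $T\cong T'$. Isomorphism of modules over a finite $\F_p$-algebra is decidable in deterministic polynomial time \cite{CIK}.
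\end{proof}

\subsection{Curves}

\begin{corollary}
Fix $n$. Let $X\subset\PP^n_{\OO_K}$ be a smooth projective curve with geometrically connected fibres and Jacobian $J$. Let $P,R\in X(\OO_K)$ lie in different residue discs. The following can be computed in the form given by Theorem~\ref{thm:A}, in time polynomial in $p$, $[K:\Q_p]$, $r$ and the size of the equations:
\begin{enumerate}
\item the $G_K$-module $\operatorname{Hom}(J[p^r],\Z/p^r)$;
\item an extension of it by $\Z/p^r$ whose class in $H^1(K,J[p^r])$ is, up to sign, the Kummer class of $R-P$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:A} with $i=1$, first to $Y=\emptyset$ and then to the smooth subscheme $Y=P\sqcup R$. The first representation is the dual of $J[p^r]$. The second is the dual of the $p^r$-torsion of the $1$-motive $[\Z\to J]$ with $1\mapsto R-P$, whose extension class is the Kummer class. The map between them is induced by the projection from the cone, so Algorithm~\ref{alg:prism} computes it.
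\end{proof}

\begin{remark}
For $Y=\emptyset$ and $i=1$, the module $M$ is the prismatic Dieudonn\'e module of $J[p^r]$ \cite{ALB}. So the algorithm computes, to any precision, the module that classifies this finite flat group scheme over $\OO_K$. When $e\ge p-1$, a finite flat group scheme need not be determined by its generic fibre.
\end{remark}

\end{document}
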